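# A short proof of Brady's structure theorem for minimal bounded width algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brady proved that the minimal bounded width algebras can be arranged into a pseudovariety with one ternary operation. His proof rests on a coherence theorem for reducts, which has a connectivity hypothesis, and on a separate theorem verifying that hypothesis. We prove the coherence theorem by a short interpolation argument and remove the hypothesis. The resulting proof of the structure theorem uses no connectivity theory, partial semilattice operations or cyclic terms.

## 1. The theorems and previous work

A finite idempotent algebra has *bounded width* exactly when it generates a congruence meet-semidistributive variety [4]. A finite core has bounded width exactly when its idempotent reduct does [4, 14]. A locally finite idempotent variety has bounded width if all its finite members do. An algebra in a locally finite idempotent variety has bounded width if the variety it generates does.

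A *reduct* of an algebra has the same universe and some of its term operations as basic operations. A finite idempotent bounded width algebra is *minimal* if every bounded width reduct is term equivalent to it.

**Theorem 1 (coherence).** Let $\mathcal V$ be a locally finite idempotent variety of bounded width, and let $\mathbf A\in\mathcal V$. Let $S\subseteq A$ be closed under a set $E$ of terms, and suppose that $(S,E)$ has bounded width. Put
$$D=\{\,t \text{ a term of }\mathcal V : S\text{ is closed under }t\text{ and }t|_S\in\operatorname{Clo}(S,E)\,\}.$$
Then the variety $\mathcal V'$ generated by the $D$-reducts of the members of $\mathcal V$ has bounded width.

**Theorem 2 (structure).** There is a pseudovariety $\mathcal P$ of finite algebras with one ternary operation $g$ that has the following properties.

1. With $f(x,y):=g(x,x,y)$, every member of $\mathcal P$ satisfies
$$
\begin{gathered}
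g(x,x,x)\approx x,\qquad g(x,x,y)\approx g(x,y,x)\approx g(y,x,x),\\
f(f(x,y),f(y,x))\approx f(x,y),\\
g(g(x,y,z),g(y,z,x),g(z,x,y))\approx g(x,y,z).
\end{gathered}\tag{G}
$$
2. Every member of $\mathcal P$ is a minimal bounded width algebra.
3. Every finite core of bounded width has a reduct in $\mathcal P$.

In particular, up to term equivalence, $\mathcal P$ consists exactly of the minimal bounded width algebras.

### Previous work

Theorem 2 is the main result of Brady [5, Theorem 9]. He proved Theorem 1 for a single term, $E=\{m\}$, under an additional hypothesis: every algebra in $\mathcal V$ is connected through two-element semilattice and majority subalgebras [5, Theorem 8].

His proof adapts an argument of Bulatov about reducts preserving a thick edge [8, Theorem 5]. It is an induction on graph connectivity that compares two congruences and uses the cyclic term theorem [3]. To apply it to minimal algebras, Brady also proves that they satisfy the connectivity hypothesis [5, Theorem 7]. That is the longest step. It requires his semilattice iteration and preparation lemmas and several nested term constructions.

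The analogue for Taylor algebras has a short proof by composing cyclic terms. See [5, Section 1], [2, Propositions 5.3 and 5.4] and [6, Theorem 4.2.4], and [7] for recent applications. That proof does not give bounded width, since affine algebras also have cyclic terms. For bounded width I know of no proof other than Brady's.

### What is new

- **A direct proof of coherence (Section 3).** Two explicit terms, displayed in (2), show that on a suitable pair of elements every ternary term of $\mathcal V$ agrees with a polynomial of the reduct. This replaces both the connectivity induction and the connectivity theorem.
- **A stronger statement.** Theorem 1 has no connectivity hypothesis. That hypothesis is a real restriction: a three-element set with all idempotent operations has bounded width but no two-element subalgebra.

Section 4 deduces Theorem 2 by Brady's iteration and compactness arguments, written out in full. Section 5 gives a short proof of the known identities that we use. Thus no result of [5] is assumed.

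## 2. Preliminaries

Call an algebra $\mathbf M$ *linear* if $M$ has an abelian group structure for which every basic operation, and hence every term operation, is a group homomorphism $M^n\to M$. Examples are reducts of modules and the two-element algebra having only projections.

We use two standard facts about a finite idempotent algebra $\mathbf A$.

**Fact A** ([9, Theorem 9.10], [16, Proposition 3.1] and [15]; see also [13]). If $\mathbf A$ does not have bounded width, then some subalgebra of $\mathbf A$ has a homomorphism onto a linear algebra with more than one element.

**Fact B** (relational width $(2,3)$, [1]). Suppose that $\mathbf A$ has bounded width, and let $X$ be a finite set with $|X|\ge3$. For each three-element set $I\subseteq X$, let $R_I$ be a nonempty subuniverse of $\mathbf A^I$. If $R_I$ and $R_J$ have the same projection to $I\cap J$ for all $I,J$, then some map $c:X\to A$ satisfies $c|_I\in R_I$ for all $I$.

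Brady also uses Fact A. In place of Fact B he uses Kozik's stronger theorem on $pq$ instances [11].

We work with the following identities for two ternary terms $w,d$:
$$
w(y,x,x)\approx w(x,y,x)\approx w(x,x,y)\approx d(x,y,y)\approx d(x,y,x)\approx d(x,x,y).\tag{$\Sigma$}
$$

**Lemma 3.** Every locally finite idempotent variety of bounded width has terms satisfying $(\Sigma)$.

This is due to Jovanović, Marković, McKenzie and Moore [10]: take $w=t(x,y,z,z)$ and $d=t(x,x,y,z)$ for their four-variable term $t$. Section 5 proves it directly from Fact B.

Call a map between abelian groups *affine* if it is a homomorphism plus a constant.

**Lemma 4.** Let $M$ be an abelian group, let $w,d:M^3\to M$ be affine, and let $\alpha,\beta\in M$ satisfy
$$w(\alpha,\alpha,\alpha)=d(\alpha,\alpha,\alpha)=\alpha,\qquad w(\beta,\beta,\beta)=\beta.$$
If the six expressions in $(\Sigma)$ are equal at $(x,y)=(\alpha,\beta)$, then $\alpha=\beta$.

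*Proof.* Write the common value as $\alpha+\delta$. For an affine map, the changes in value caused by changing different arguments add up. Hence
$$\delta=d(\alpha,\beta,\beta)-\alpha=\bigl(d(\alpha,\beta,\alpha)-\alpha\bigr)+\bigl(d(\alpha,\alpha,\beta)-\alpha\bigr)=2\delta,$$
so $\delta=0$. In the same way, $\beta-\alpha=w(\beta,\beta,\beta)-\alpha=3\delta=0$. ∎

Fact A and Lemma 4 give the converse of Lemma 3: a locally finite idempotent variety with terms satisfying $(\Sigma)$ has bounded width.

## 3. Proof of Theorem 1

The set $D$ contains $E$ and the projections, and it is closed under composition. For $s,t\in D$ of the same arity, write $s\sim t$ if $s|_S=t|_S$. This equivalence is compatible with composition. Idempotence gives the following observation, which Brady also uses:
$$
\text{if }t_1\sim\dots\sim t_n\text{ and }h\text{ is any term of }\mathcal V,\text{ then }h(t_1,\dots,t_n)\in D\text{ and }h(t_1,\dots,t_n)\sim t_1.\tag{1}
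$$

Let $\mathbf F$ be the free algebra of $\mathcal V$ on two generators, which is finite, and let $\mathbf F'$ be its $D$-reduct. It suffices to show that $\mathbf F'$ has bounded width. Indeed, Lemma 3 then gives terms in $D$ that satisfy $(\Sigma)$ in $\mathbf F$. These are two-variable identities, so they hold throughout $\mathcal V$, and hence in the locally finite idempotent variety $\mathcal V'$.

Suppose that $\mathbf F'$ does not have bounded width. By Fact A there are a subalgebra $\mathbf B\le\mathbf F'$ and a homomorphism $\varphi$ from $\mathbf B$ onto a linear algebra $\mathbf M$ with $|M|>1$. Choose $a,b\in B$ with $\varphi(a)\neq\varphi(b)$ such that $\operatorname{Sg}_{\mathbf F}(a,b)$ is as small as possible. This subuniverse is generated using *all* operations of $\mathcal V$. Put $\alpha=\varphi(a)$ and $\beta=\varphi(b)$.

**Step 1. There are binary terms $p\sim q$ in $D$ with $p(a,b)=a$ and $q(a,b)=b$.**

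By Lemma 3 applied to the variety generated by $(S,E)$, some two terms in $D$ satisfy $(\Sigma)$ on $S$. The six resulting binary terms are therefore $\sim$-equivalent. By Lemma 4, two of them, say $s$ and $t$, take different values at $(\alpha,\beta)$ in $\mathbf M$.

Thus $a'=s(a,b)$ and $b'=t(a,b)$ lie in $B\cap\operatorname{Sg}_{\mathbf F}(a,b)$ and satisfy $\varphi(a')\ne\varphi(b')$. By minimality, $\operatorname{Sg}_{\mathbf F}(a',b')=\operatorname{Sg}_{\mathbf F}(a,b)$. So $a=h(a',b')$ and $b=k(a',b')$ for some terms $h,k$ of $\mathcal V$. By (1), the terms $p=h(s,t)$ and $q=k(s,t)$ are as required.

**Step 2. For every ternary term $h$ of $\mathcal V$ there is $h^*\in D$ such that**
$$h^*(a,b,x_1,x_2,x_3)=h(x_1,x_2,x_3)\quad\text{for all }x_1,x_2,x_3\in\{a,b\}.$$

Define two terms of $D$ in the variables $u,v,x,y$:
$$
P_{uv}(x,y)=p\bigl(q(u,x),\,q(y,v)\bigr),\qquad
Q_{uv}(x,y)=q\bigl(p(u,x),\,p(y,v)\bigr).\tag{2}
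$$
Since $p\sim q$, we have $P\sim Q$. For $z\in\{a,b\}$, Step 1 and idempotence give
$$p(a,z)=a,\qquad q(a,z)=z,\qquad p(z,b)=z,\qquad q(z,b)=b.$$
Hence, for all $x,y\in\{a,b\}$,
$$P_{ab}(x,y)=p(x,b)=x,\qquad Q_{ab}(x,y)=q(a,y)=y.$$
It follows that the five-variable terms
$$
r_1=P_{uv}(x_1,P_{uv}(x_2,x_3)),\quad
r_2=Q_{uv}(x_1,P_{uv}(x_2,x_3)),\quad
r_3=Q_{uv}(x_1,Q_{uv}(x_2,x_3))
$$
are $\sim$-equivalent, and that $r_i$ takes the value $x_i$ when $(u,v)=(a,b)$ and $x_1,x_2,x_3\in\{a,b\}$. By (1), we may take $h^*=h(r_1,r_2,r_3)$.

**Step 3. The contradiction.**

By Lemma 3, $\mathcal V$ has terms $w,d$ satisfying $(\Sigma)$. For $h\in\{w,d\}$, define
$$\bar h:M^3\to M,\qquad \bar h(\xi_1,\xi_2,\xi_3)=(h^*)^{\mathbf M}(\alpha,\beta,\xi_1,\xi_2,\xi_3).$$
This map is affine because $\mathbf M$ is linear. Since $\varphi$ preserves $h^*\in D$, Step 2 gives
$$\bar h(\varphi(x_1),\varphi(x_2),\varphi(x_3))=\varphi\bigl(h(x_1,x_2,x_3)\bigr)\quad\text{for }x_1,x_2,x_3\in\{a,b\}.$$
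As $w$ and $d$ are idempotent and satisfy $(\Sigma)$, the maps $\bar w,\bar d$ satisfy all hypotheses of Lemma 4. Hence $\alpha=\beta$, a contradiction. ∎

**Corollary 5.** If $\mathbf A$ is a minimal bounded width algebra, then so is every finite algebra $\mathbf C$ in the variety generated by $\mathbf A$.

*Proof.* Certainly $\mathbf C$ has bounded width. Let $(C,E)$ be a bounded width reduct of $\mathbf C$, and apply Theorem 1 to the variety generated by $\mathbf A$, with $S=C$. Then $(A,D)$ has bounded width. By minimality, every term $t$ agrees on $\mathbf A$ with some $t'\in D$. The identity $t\approx t'$ also holds in $\mathbf C$, so $t^{\mathbf C}\in\operatorname{Clo}(C,E)$. ∎

## 4. Proof of Theorem 2

The following lemma and the idea of its proof are from [5].

**Lemma 6.** A finite idempotent algebra $\mathbf A$ has bounded width if and only if it has a term $g$ satisfying (G).

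*Proof.* Suppose that $g$ satisfies (G) in a linear algebra. The first line of (G) gives $g(x,y,z)=\lambda(x+y+z)$ for a group endomorphism $\lambda$ with $3\lambda=\mathrm{id}$. The second line, at $x=0$, reads $4\lambda^2y=\lambda y$. Multiplying by $9$ gives $4y=3y$, so the algebra is trivial. By Fact A, (G) implies bounded width.

Conversely, take $w,d$ from Lemma 3 and put $e(x,y)=w(x,x,y)$. For a ternary term operation $h$, define
$$\hat h:A^3\to A^3,\qquad \hat h(x,y,z)=\bigl(h(x,y,z),h(y,z,x),h(z,x,y)\bigr).$$
Maps of this form fix constant triples and are closed under composition. Choose $N\ge1$ such that $\psi^{2N}=\psi^N$ for every map $\psi:A^3\to A^3$.

Put $e_0(x,y)=x$ and $e_{n+1}(x,y)=e(e_n(x,y),e_n(y,x))$. By $(\Sigma)$ and induction,
$$\hat d^{\,n}(x,x,y)=\bigl(e_n(x,y),e_n(x,y),e_n(y,x)\bigr).$$
Let $f=e_N$. Then $\hat d^{\,2N}=\hat d^{\,N}$ gives $f(f(x,y),f(y,x))=f(x,y)$.

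Define the term operation $g$ by
$$\hat g=\bigl(\hat w\circ\hat d^{\,N-1}\bigr)^N.$$
By $(\Sigma)$, the map $\hat w\circ\hat d^{\,N-1}$ sends $(x,x,y)$ to the constant triple with value $f(x,y)$. Hence so does $\hat g$, that is,
$$g(x,x,y)=g(x,y,x)=g(y,x,x)=f(x,y).$$
The last line of (G) follows from $\hat g\circ\hat g=\hat g$. ∎

*Proof of Theorem 2.* List the finite algebras $(A,g)$ satisfying (G), up to isomorphism, as $\mathbf A_1,\mathbf A_2,\dots$. Put $\mathbf C_n=\mathbf A_1\times\dots\times\mathbf A_n$. Let $T_n$ be the finite set of ternary term operations $\gamma$ of $\mathbf C_n$ such that $(C_n,\gamma)$ satisfies (G) and is a minimal bounded width algebra.

The set $T_n$ is nonempty. Indeed, the basic operation of $\mathbf C_n$ satisfies (G). Among the finitely many term operations satisfying (G), choose one whose clone is minimal under inclusion. By Lemma 6 it belongs to $T_n$.

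Each $\gamma\in T_{n+1}$ induces a term operation of $\mathbf C_n$ through the projection $C_{n+1}\to C_n$. By Corollary 5, the induced operation belongs to $T_n$. König's lemma now gives a sequence $\gamma_n\in T_n$ in which each $\gamma_{n+1}$ induces $\gamma_n$.

The varieties generated by the algebras $(C_n,\gamma_n)$ form an increasing chain. The finite members of their union therefore form a pseudovariety $\mathcal P$. It satisfies (G), and all its members are minimal by Corollary 5.

Finally, consider a finite core of bounded width. By Lemma 6 applied to its idempotent reduct, it has a reduct isomorphic to some $\mathbf A_n$. The operation $\gamma_n$ induces a term operation of $\mathbf A_n$. The resulting reduct of $\mathbf A_n$ is a quotient of $(C_n,\gamma_n)$, so it lies in $\mathcal P$. ∎

## 5. A direct proof of Lemma 3

As in [12, 10, 5], we solve a constraint problem over a free algebra and then find variables that receive the same value. Indexing the variables by a tree makes both steps short.

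Let $\mathbf F$ be the free algebra on $x,y$. It is finite and has bounded width. Let $X$ be the set of nonempty words over $\{1,2,3\}$ of length at most $|F|+1$. Write $\sigma\le\tau$ if $\sigma$ is a prefix of $\tau$.

**The constraints.** For any word $\tau$, possibly empty, define $\chi_\tau:X\to\{x,y\}$ by $\chi_\tau(\sigma)=y$ if $\sigma\le\tau$, and $\chi_\tau(\sigma)=x$ otherwise. For $I\subseteq X$, let $H_I$ be the set of all restrictions $\chi_\tau|_I$. Clearly $H_I$ projects onto $H_J$ whenever $J\subseteq I$.

The restriction $\chi_\tau|_I$ depends only on the longest prefix of $\tau$ in $I$, if there is one. So $H_I$ consists of the all-$x$ tuple and the tuples $\chi_\tau|_I$ with $\tau\in I$. For two kinds of triples $I$, we delete one tuple from $H_I$:

| Triple $I$ | Tuples kept | Tuple deleted |
|---|---|---|
| $(\tau_1,\tau_2,\tau_3)$, pairwise incomparable | $yxx,\ xyx,\ xxy$ | $xxx$ |
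| $(\sigma,\tau_1,\tau_2)$, with $\sigma<\tau_1,\tau_2$ and $\tau_1,\tau_2$ incomparable | $xxx,\ yyx,\ yxy$ | $yxx$ |

For all other triples we keep every tuple. On any two coordinates, a deleted tuple agrees with a kept one. Thus no projection to at most two coordinates changes.

Let $R_I\le\mathbf F^I$ be generated by the kept tuples. Projection commutes with generation, so Fact B gives a colouring $c:X\to F$ with $c|_I\in R_I$ for every triple $I$.

**Four words of one colour.** Start at a one-letter word. If the current word $\sigma$ has a child $\sigma i\in X$ such that no word $\tau\ge\sigma i$ in $X$ has colour $c(\sigma)$, move to that child and repeat.

The visited words have distinct colours, so the walk stops at a word $\sigma$ of length at most $|F|$. All three children of $\sigma$ therefore lie in $X$. Since the walk stopped, there are words $\tau_i\ge\sigma i$ in $X$ with $c(\tau_i)=c(\sigma)$ for $i=1,2,3$.

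**The terms.** Put $e=c(\sigma)$. The triples $(\tau_1,\tau_2,\tau_3)$ and $(\sigma,\tau_1,\tau_2)$ are of the two kinds in the table. Hence $(e,e,e)$ is generated by the kept tuples of each row. Reading this coordinatewise gives terms $w,d$ with
$$w(y,x,x)=w(x,y,x)=w(x,x,y)=e=d(x,y,y)=d(x,y,x)=d(x,x,y)$$
in $\mathbf F$. Since $\mathbf F$ is free on $x,y$, the identities $(\Sigma)$ hold in the variety. ∎
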